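\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cq}{\mathcal Q}
\newcommand{\ls}{\lesssim}
\newcommand{\sA}{\mathbb A}
\newcommand{\sB}{\mathbb B}
\newcommand{\sF}{\mathbb F}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf\Large Characteristic Functions of Arbitrary Measurable Sets\\ in Besov-Type and Triebel--Lizorkin-Type Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
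{\small {\bf Abstract}\quad
In this article, we compute, up to constants, the quasi-norm of the characteristic function of an arbitrary measurable set $E\subset\rn$ in the spaces $B^{s,\tau}_{p,q}(\rn)$ and $F^{s,\tau}_{p,q}(\rn)$, for all $p\in(0,\infty)$, $q\in(0,\infty]$, $\tau\ge0$, and $s>n\max\{0,1/p-1\}$. The formula involves the union of the small balls which $E$ divides into two parts of equal measure. It extends a theorem of Yuan, Sickel, and Yang on bounded weakly thick domains. We also determine the functions which stay in these spaces after multiplication by $\one_E$, the sets of maximal regularity, and the sets for which $\one_E$ is a pointwise multiplier of $F^s_{p,q}(\rn)$.

\smallskip
2020 {\it Mathematics Subject Classification}. Primary 46E35; Secondary 42B35, 28A75.

{\it Key words and phrases.} Besov-type space, Triebel--Lizorkin-type space, characteristic function, Hardy inequality, perimeter, pointwise multiplier.}
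\end{minipage}
\end{center}

\section{Introduction}

The smoothness of a characteristic function $\one_E$ matters in the theory of pointwise multipliers (see, for instance, \cite{Gu,FJ,MS}) and in Calder\'on's inverse problem (see \cite{FR}). It is usually estimated through the volume of the sets
\[
(\partial E)^\delta:=\{x\in\rn:\ \dist(x,\partial E)<\delta\}.
\]
For the classical Besov and Triebel--Lizorkin spaces we refer to Jaffard and Meyer \cite{JM}, Faraco and Rogers \cite{FR}, and Sickel \cite{Si21,Si23}. For their Morrey versions $B^{s,\tau}_{p,q}(\rn)$ and $F^{s,\tau}_{p,q}(\rn)$, the strongest result known to us is due to Yuan, Sickel, and Yang \cite[Theorem 5.15]{YSY}. It concerns bounded weakly thick domains $E$ and parameters
\begin{equation}\label{oldrange}
p\in[1,\infty),\quad q\in[1,\infty],\quad \tau\in\Big(0,\frac1p\Big),\quad 0<s<\min\Big\{\frac1p,\,n\Big(\frac1p-\tau\Big)\Big\},
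\end{equation}
and states that $\one_E\in F^{s,\tau}_{p,q}(\rn)$ if and only if
\begin{equation}\label{old}
\sup_{P\text{ dyadic},\,|P|\le1}\frac1{|P|^\tau}\left[\int_0^{\sqrt n\,\ell(P)}\delta^{-sp}\,|(\partial E)^\delta\cap P|\,\frac{d\delta}\delta\right]^{\frac1p}<\infty .
\end{equation}
In \cite[Remark 5.16]{YSY} it is asked to what extent the assumptions on the parameters and on the domain are needed. For Besov-type spaces only a sufficient condition of this kind is obtained there. For general sets, conditions like \eqref{old} are not necessary, see \cite{Si23}, and the examples of Kline \cite{Kl} show that passing to the measure-theoretic boundary does not help.

We show that all assumptions on $E$ can be dropped once $(\partial E)^\delta$ is replaced by a different set. Call an open ball $B$ \emph{bisected} (by $E$) if $|B\cap E|=|B|/2$, and let
\[
\Gamma_\delta=\Gamma_\delta(E):=\bigcup\{B:\ B\text{ is a bisected ball of radius at most }\delta\}.
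\]
This is an open subset of $(\partial E)^{2\delta}$, and it does not change when $E$ is modified on a null set. With a supremum in place of the integral if $q=\infty$, we put
\[
[E]^{s,\tau}_{p,q}:=\sup_{P\text{ dyadic}}\frac1{|P|^\tau}\left\{\int_0^{\min\{\ell(P),1\}}\big[\delta^{-sp}\,|\Gamma_\delta\cap P|\big]^{\frac qp}\,\frac{d\delta}\delta\right\}^{\frac1q}.
\]
Our main result, Theorem \ref{main}, says that
\[
\|\one_E\|_{B^{s,\tau}_{p,q}}\sim\|\one_E\|_{L^p_\tau}+[E]^{s,\tau}_{p,q}
\qquad\text{and}\qquad
\|\one_E\|_{F^{s,\tau}_{p,q}}\sim\|\one_E\|_{L^p_\tau}+[E]^{s,\tau}_{p,p}
\]
for \emph{every} measurable set $E$, with constants independent of $E$, whenever
\begin{equation}\label{range}
p\in(0,\infty),\quad q\in(0,\infty],\quad\tau\in[0,\infty),\quad s>\sigma_p:=n\max\Big\{0,\frac1p-1\Big\}.
\end{equation}
The term $\|\one_E\|_{L^p_\tau}$, defined below, is finite if $|E|<\infty$. The bound $s>\sigma_p$ cannot be relaxed in general, see Remark \ref{sharp}. The theorem and its proof have the following consequences.
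\begin{itemize}
\item In the range \eqref{range}, the membership of $\one_E$ in $F^{s,\tau}_{p,q}(\rn)$ never depends on $q$.
\item For bounded weakly thick domains with $|\partial E|=0$, the criterion \eqref{old} holds in the whole range \eqref{range}, and so does its analogue for Besov-type spaces (Corollary \ref{thick}). This includes the line $s=n(\frac1p-\tau)$, which is the relevant one for multipliers and is excluded in \eqref{oldrange}.
\item For $f$ in one of these spaces, $\one_Ef$ belongs to the same space if and only if a Hardy-type quantity built from the sets $\Gamma_\delta$ is finite (Theorem \ref{product}). There is no upper bound on $s$.
\item A bounded set has maximal regularity in the sense of \cite{YSY} if and only if its perimeter in balls of radius $r$ is $O(r^{n-1})$. The necessity of two sufficient conditions for maximal regularity is posed as an open problem in \cite[Subsection 4.3]{YSY}. One of them is necessary and the other is not (Corollary \ref{maxreg} and Proposition \ref{example}).
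\item The sets $E$ for which $\one_E$ is a pointwise multiplier of $F^s_{p,q}(\rn)$ are described by a condition which does not involve $q$ (Theorem \ref{mult}).
\end{itemize}
For $F$-spaces, the third and the fifth assertion are proved for $s>\sigma_{p,q}:=n\max\{0,\frac1p-1,\frac1q-1\}$.

Let us indicate what is borrowed. Covering a set by balls in which it has a prescribed density is the idea behind Gustin's boxing inequality \cite{Gus}; for fractional perimeters it is used by Ponce and Spector \cite{PS} and by Kline et al.\ \cite{KLLZ}. The link between Hardy inequalities and multiplication by $\one_E$ is well known when $\partial E$ is thin, see Frazier and Jawerth \cite[Section 13]{FJ} and Ihnatsyeva and V\"ah\"akangas \cite{IV}. The estimates in Section \ref{tools} are of a standard type, compare Hedberg and Netrusov \cite{HN}. For Besov-type spaces with $p,q\ge1$, differences provide another description, in terms of the translates of $E$, see \cite{Gu,Si21,YSY}. Finally, if $\tau=0$ and $p>1$, the independence of $q$ can also be deduced from the Gagliardo--Nirenberg inequalities in \cite{BM}.

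We now define the spaces. Let $\cq_j$ be the family of the cubes $2^{-j}([0,1)^n+k)$, $k\in\mathbb Z^n$, and let $\cq:=\bigcup_{j\in\mathbb Z}\cq_j$. For $P\in\cq_j$ we write $\ell(P):=2^{-j}$ and $j_P^+:=\max\{j,0\}$. Fix Schwartz functions $\varphi_0$ and $\varphi$ with nonnegative Fourier transforms, supported in $\{|\xi|\le2\}$ and $\{\frac12\le|\xi|\le2\}$ and positive on $\{|\xi|\le\frac53\}$ and $\{\frac35\le|\xi|\le\frac53\}$, respectively. Put $\varphi_j:=2^{jn}\varphi(2^j\cdot)$ for $j\ge1$.

\begin{definition}
Let $s\in\mathbb R$, $\tau\in[0,\infty)$, and $p,q\in(0,\infty]$, with $p<\infty$ in the $F$-case. For a sequence $\{G_j\}=\{G_j\}_{j\ge0}$ of measurable functions let
\begin{align*}
\|\{G_j\}\|_{\sB^{s,\tau}_{p,q}}&:=\sup_{P\in\cq}|P|^{-\tau}\,\Big\|\big\{2^{js}\|G_j\|_{L^p(P)}\big\}_{j\ge j_P^+}\Big\|_{\ell^q},\\
\|\{G_j\}\|_{\sF^{s,\tau}_{p,q}}&:=\sup_{P\in\cq}|P|^{-\tau}\,\Big\|\,\big\|\{2^{js}G_j\}_{j\ge j_P^+}\big\|_{\ell^q}\Big\|_{L^p(P)}.
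\end{align*}
For $(A,\sA)\in\{(B,\sB),(F,\sF)\}$, the space $A^{s,\tau}_{p,q}=A^{s,\tau}_{p,q}(\rn)$ consists of the tempered distributions $f$ for which $\|f\|_{A^{s,\tau}_{p,q}}:=\|\{\varphi_j*f\}\|_{\sA^{s,\tau}_{p,q}}$ is finite.
\end{definition}

The choice $\tau=0$ gives the classical spaces $A^s_{p,q}$. The general theory can be found in \cite{YSY10}.

Section \ref{tools} contains the tools from the theory of function spaces. The main theorems are proved in Section \ref{general}. Section \ref{maximal} deals with maximal regularity and Section \ref{multipliers} with pointwise multipliers.

We close with some notation. The constants in $\ls$ and $\sim$ do not depend on the functions, sets, cubes, and indices under consideration, unless the set $E$ has been fixed by special hypotheses. The quasi-norm of a function outside a space is $\infty$. When the parameters are clear, we write $\|\cdot\|_A$ and $\|\cdot\|_\sA$. The power $\|\cdot\|_\sA^{\min\{1,p,q\}}$ is countably subadditive, so series with geometrically decaying quasi-norms can be summed. We put
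\[
\|f\|_{L^p_\tau}:=\sup_{P\in\cq,\,|P|\ge1}|P|^{-\tau}\|f\|_{L^p(P)}=\|\{f,0,0,\dots\}\|_\sA ,
\]
and $\sigma_B:=\sigma_p$, $\sigma_F:=\sigma_{p,q}$. The cube of $\cq_j$ containing $x$ is $Q_j(x)$. For odd $K$, the concentric dilate $KQ$ of $Q\in\cq_j$ is a union of $K^n$ cubes of $\cq_j$. A \emph{step function of level $j$} is a function which is constant on each cube of $\cq_j$. The space $L^1_{\rm unif}$ consists of all $g$ with $\sup_{Q\in\cq_0}\|g\|_{L^1(Q)}<\infty$, and $\mathcal M$ is the Hardy--Littlewood maximal operator. Balls are open, and $E^\complement:=\rn\setminus E$.

\section{Wavelets and local estimates}\label{tools}

In this section, we recall the wavelet characterization and derive a pointwise estimate from it. The parameters satisfy \eqref{range} throughout.

\subsection{Characterization by wavelets}

Fix an integer $\nu>s+n\tau$. Let $\phi$ and $\psi_1,\dots,\psi_{2^n-1}$ be the scaling function and the wavelets of a tensor product Daubechies system of class $C^N$, where $N\ge\nu$. For $j\ge0$ and $Q=2^{-j}([0,1)^n+k)$, let $\Psi_Q$ consist of the functions $\psi_i(2^j\cdot-k)$ and, if $j=0$, also of $\phi(\cdot-k)$. We put
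\[
D_jg:=\sum_{Q\in\cq_j}\sum_{\psi\in\Psi_Q}\frac{\langle g,\psi\rangle}{|Q|}\,\psi
\qquad\text{and}\qquad
W_jg:=\sum_{Q\in\cq_j}\max_{\psi\in\Psi_Q}\frac{|\langle g,\psi\rangle|}{|Q|}\,\one_Q .
\]
The following result is contained in \cite{LYYSU}; it is \cite[Proposition 2.3]{YSY} in our notation.

\begin{proposition}\label{wav}
Let $N$ be sufficiently large. A tempered distribution $g$ belongs to $A^{s,\tau}_{p,q}$ if and only if $g=\sum_{j\ge0}D_jg$ in $\mathcal S'(\rn)$ and $\|\{W_jg\}\|_\sA<\infty$. In this case $\|g\|_A\sim\|\{W_jg\}\|_\sA$.
\end{proposition}

Choose an integer $\kappa\ge2$ such that all functions in $\Psi_Q$ are supported in the ball $B_Q$ of radius $\kappa\ell(Q)$ concentric with $Q$, and let $K:=2\kappa+1$. Every ball with centre in $Q$ and radius at most $\kappa\ell(Q)$ lies in $KQ$.

For $J\ge1$, the operator $\sum_{j<J}D_j$ has a kernel with integral one which is bounded by $C2^{Jn}\one_{\{|x-y|\le C2^{-J}\}}$. Hence every $g\in L^1_{\rm unif}$ equals $\sum_jD_jg$ almost everywhere and in $\mathcal S'(\rn)$. For such $g$ we therefore have $\|g\|_A\sim\|\{W_jg\}\|_\sA$, whether or not the two sides are finite.

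If $g\in A^{s,\tau}_{p,q}$ and $P\in\cq_0$, then $\|W_jg\|_{L^1(P)}\le2^{j\sigma_p}\|W_jg\|_{L^p(P)}\ls2^{-j(s-\sigma_p)}\|g\|_A$, and so $g\in L^1_{\rm unif}$. For $|P|\ge1$ we have $\|D_jg\|_{L^p(P)}\ls\|W_jg\|_{L^p(KP)}\ls2^{-js}|P|^\tau\|g\|_A$, and summation gives
\begin{equation}\label{Lp}
\|g\|_{L^p_\tau}\ls\|g\|_A .
\end{equation}

\subsection{Local averages}

For $u\in(0,1]$ and $j\ge0$ let
\[
S_j^uG(x):=\left[\frac1{|KQ_j(x)|}\int_{KQ_j(x)}|G|^u\right]^{\frac1u}\qquad\text{and}\qquad M_j^uG:=\sup_{k\ge j}S_k^uG .
\]
Note that $S^u_jG$ is a step function of level $j$. A ball of radius at most $2^{-k}$ which contains $x$ lies in $KQ_k(x)$. Consequently,
\begin{equation}\label{ball}
\left[\frac1{|B|}\int_B|G|^u\right]^{\frac1u}\ls M_j^uG(x)\quad\text{for every ball $B\ni x$ of radius at most $2^{-j}$.}
\end{equation}
We call $u\in(0,1]$ \emph{admissible} if $u<p$ and, in the $F$-case, also $u<q$. We put $\gamma(u):=s-n(\frac1u-1)$. If $s>\sigma_A$, then there is an admissible $u$ with $\gamma(u)>0$.

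\begin{lemma}\label{seq}
Let $u$ be admissible, let $m\ge0$ be an integer, and let $G_j:=0$ for $j<0$.
\begin{itemize}
\item[\rm(i)] $\|\{G_{j+m}\}\|_\sA\le2^{-ms}\|\{G_j\}\|_\sA$ and $\|\{G_{j-m}\}\|_\sA\le2^{m(s+n\tau)}\|\{G_j\}\|_\sA$.
\item[\rm(ii)] $\|\{M_j^uG_j\}\|_\sA\ls\|\{G_j\}\|_\sA$.
\item[\rm(iii)] If each $G_j$ is a step function of level $j$, then $\|\{S_j^1G_{j+m}\}\|_\sA\ls2^{-m\gamma(u)}\|\{G_j\}\|_\sA$.
\end{itemize}
\end{lemma}

\begin{proof}
The first inequality in (i) is clear. For the second one, enlarge $P$ to the dyadic cube $P'\supset P$ with $\ell(P')=2^m\ell(P)$, and note that $j\ge\max\{j_P^+,m\}$ implies $j-m\ge j_{P'}^+$.

For $j\ge j_P^+$ we have $(M_j^uG_j)^u\ls\mathcal M(|G_j|^u\one_{KP})$ on $P$. The operator $\mathcal M$ is bounded on $L^{p/u}$ and, in the $F$-case, on $L^{p/u}(\ell^{q/u})$ by the Fefferman--Stein inequality \cite{FS}. Splitting $KP$ into $K^n$ dyadic cubes, we obtain (ii).

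The cube $KQ_j(x)$ consists of $K^n2^{mn}$ cubes of $\cq_{j+m}$. Hence the embedding $\ell^u\hookrightarrow\ell^1$ yields $S_j^1G_{j+m}\ls2^{mn(\frac1u-1)}S_j^uG_{j+m}$ for step functions. Now (iii) follows from (ii) and (i).
\end{proof}

The next lemma controls a function on a cube by its values on any subset of comparable measure.

\begin{lemma}\label{local}
Let $g\in A^{s,\tau}_{p,q}$, $u\in(0,1]$, and $c>0$. There exist functions $h_j\ge0$, step functions $v_j\ge0$ of level $j$, and a null set $\mathcal N$ with the following properties.
\begin{itemize}
\item[\rm(i)] $\|\{h_j\}\|_\sA+\|\{v_j\}\|_\sA\ls\|g\|_A$. If $s>\sigma_A$, then also $\|\{S_j^1h_j\}\|_\sA\ls\|g\|_A$.
\item[\rm(ii)] If $j\ge0$, $x\in Q\in\cq_j$, and $Z\subset KQ$ is measurable with $|Z|\ge c|Q|$, then
\[
|g(y)|\ls h_j(y)+S_j^uh_j(x)+v_j(x)+S_j^u(g\one_Z)(x),\qquad y\in KQ\setminus\mathcal N .
\]
\end{itemize}
\end{lemma}

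\begin{proof}
\emph{Step 1.} Define
\[
w_k:=S_k^1W_kg,\qquad h_j:=\sum_{k\ge j}w_k,\qquad v_j:=\sum_{0\le k<j}2^{-(j-k)\nu}S_k^1w_k .
\]
Lemma \ref{seq}(iii) with $m=0$ gives $\|\{w_j\}\|_\sA+\|\{S_j^1w_j\}\|_\sA\ls\|g\|_A$. The bounds for $h_j$ and $v_j$ then follow from Lemma \ref{seq}(i), because $s>0$ and $\nu>s+n\tau$. If $s>\sigma_A$, we apply Lemma \ref{seq}(iii), with an admissible exponent for which $\gamma$ is positive, to the terms of $S_j^1h_j=\sum_{m\ge0}S_j^1w_{j+m}$. This proves (i).

\emph{Step 2.} We have $|\partial^\alpha D_kg|\ls2^{k|\alpha|}w_k$ for $|\alpha|\le\nu$. For $k<j$ we also have $w_k\le K^nS_k^1w_k(x)$ on the cube $KQ_k(x)$, which contains $KQ$. Let $T$ be the Taylor polynomial of degree $\nu-1$ of $\sum_{k<j}D_kg$ at the centre of $Q$. Let $\mathcal N$ be the set where $\sum_kD_kg$ does not converge to $g$. Taylor's formula yields
\begin{equation}\label{taylor}
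|g(y)-T(y)|\ls h_j(y)+v_j(x),\qquad y\in KQ\setminus\mathcal N .
\end{equation}
The Remez inequality of Brudnyi and Ganzburg \cite{BG} states that $\sup_{KQ}|T|\le C\sup_{Z'}|T|$ for measurable $Z'\subset KQ$, where $C$ depends only on $n$, $\nu$, and a positive lower bound for $|Z'|/|KQ|$. We take for $Z'$ the part of $Z$ on which $|T|^u$ is at most twice its mean over $Z$, so that $|Z'|\ge|Z|/2$. With \eqref{taylor} we obtain
\[
\sup_{KQ}|T|\ls\left[\frac1{|Z|}\int_Z|T|^u\right]^{\frac1u}\ls S_j^u(g\one_Z)(x)+S_j^uh_j(x)+v_j(x).
\]
A second application of \eqref{taylor} proves (ii).
\end{proof}

\section{Characteristic functions of arbitrary measurable sets}\label{general}

In this section, $E\subset\rn$ is measurable and the parameters satisfy \eqref{range}. After some geometric preparations we derive sufficient conditions and then matching necessary conditions. At the end we return to weakly thick domains.

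\subsection{Bisected balls}

All the geometry we need is contained in the following observation, a variant of the first step in the boxing argument of \cite{Gus}.

\begin{lemma}\label{half}
Let $B$ be a ball and let $Y\in\{E,E^\complement\}$ satisfy $|B\cap Y|\le|B|/2$. Then every density point $y\in B$ of $Y$ belongs to a bisected ball contained in $B$.
\end{lemma}

\begin{proof}
For $t\in(0,1]$, the ball $B_t:=y+t(B-y)$ contains $y$ and lies in $B$. The ratio $|B_t\cap Y|/|B_t|$ is continuous in $t$, tends to $1$ as $t\to0$, and is at most $1/2$ for $t=1$. Hence it takes the value $1/2$.
\end{proof}

For $a>0$ and a measurable function $f$ we define
\[
N_a(f):=\big\|\{f\,\one_{\Gamma_{a2^{-j}}}\}\big\|_{\sA^{s,\tau}_{p,q}} .
\]
Since $s>0$, arbitrary sets $X_j$ satisfy
\begin{equation}\label{qfree}
\big\|\{2^{js}\one_{X_j}(x)\}_{j\ge l}\big\|_{\ell^q}\sim\sup_{j\ge l}2^{js}\one_{X_j}(x).
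\end{equation}
Thus, in the $F$-case, $N_a(f)$ may be computed in $\sF^{s,\tau}_{p,p}=\sB^{s,\tau}_{p,p}$, whatever the value of $q$. The value of $a$ is of little importance as well.

\begin{lemma}\label{radius}
Let $a,b>0$.
\begin{itemize}
\item[\rm(i)] If the measurable sets $X_\delta$ increase with $\delta$, then
$\|\{f\one_{X_{b2^{-j}}}\}\|_\sA\ls\|\{f\one_{X_{a2^{-j}}}\}\|_\sA+\|f\one_{X_b}\|_{L^p_\tau}$.
\item[\rm(ii)] $\|\one_{\Gamma_b}\|_{L^p_\tau}\ls\|\one_E\|_{L^p_\tau}$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $m\ge0$ with $b\le2^ma$. Then $X_{b2^{-j}}\subset X_{a2^{-(j-m)}}$ for $j\ge m$, and $X_{b2^{-j}}\subset X_b$ for the remaining $m$ indices. So (i) follows from Lemma \ref{seq}(i).

Let $|P|\ge1$ and let $P'$ be the $2b$-neighborhood of $P$. On $\Gamma_b\cap P$ we have $\mathcal M\one_{E\cap P'}\gtrsim1$. The weak type $(1,1)$ inequality gives $|\Gamma_b\cap P|\ls|E\cap P'|$, which implies (ii).
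\end{proof}

\subsection{Sufficient conditions}

We compare $\one_E$ on each ball $B_Q$ with the value which it takes on the larger part of that ball. Let $\varepsilon_Q:=1$ if $|E\cap B_Q|>|B_Q|/2$ and $\varepsilon_Q:=0$ otherwise, and put $\varepsilon_j:=\sum_{Q\in\cq_j}\varepsilon_Q\one_Q$.

For $i\ge0$, let $\mathcal R_i$ be the family of all $R\in\cq_i$ which contain the centre of a bisected ball with radius in $(\kappa2^{-i-1},\kappa2^{-i}]$, and put $\chi_i:=\sum_{R\in\mathcal R_i}\one_R$. Every such ball $B'$ satisfies
\begin{equation}\label{active}
B'\subset KR\cap\Gamma_{\kappa2^{-i}}\qquad\text{and}\qquad|B'|\sim|R| .
\end{equation}

\begin{lemma}\label{coef}
For $f\in L^1_{\rm unif}$ and $j\ge0$,
\[
W_j(\one_Ef)\ls\varepsilon_jW_jf+\sum_{m\ge0}S_j^1b_{j+m},\qquad\text{where}\quad b_i:=\chi_i\,S_i^1f .
\]
\end{lemma}

\begin{proof}
Let $Q\in\cq_j$, $\psi\in\Psi_Q$, and $Y_Q:=\{y\in B_Q:\one_E(y)\ne\varepsilon_Q\}$. By Lemma \ref{half}, almost every point of $Y_Q$ lies in a bisected ball contained in $B_Q$. Such a ball has its centre in $KQ$ and its radius in $(\kappa2^{-i-1},\kappa2^{-i}]$ for some $i\ge j$. By \eqref{active}, it is contained in $KR$ for some $R\in\mathcal R_i$ with $R\subset KQ$. Therefore
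\[
|\langle\one_Ef,\psi\rangle-\varepsilon_Q\langle f,\psi\rangle|\ls\int_{Y_Q}|f|\le\sum_{i\ge j}\ \sum_{R\in\mathcal R_i,\,R\subset KQ}\int_{KR}|f|=K^n\sum_{i\ge j}\int_{KQ}b_i .
\]
It remains to divide by $|Q|$.
\end{proof}

\begin{proposition}\label{suff}
\begin{itemize}
\item[\rm(i)] $\|\one_E\|_A\ls\|\one_E\|_{L^p_\tau}+N_\kappa(1)$.
\item[\rm(ii)] If $s>\sigma_A$ and $f\in A^{s,\tau}_{p,q}$, then $\|\one_Ef\|_A\ls\|f\|_A+N_\kappa(f)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1.} Proof of (i) in the $B$-case. Choose $u\in(0,1]$ with $u<p$ and $\gamma:=\gamma(u)>0$. We apply Lemma \ref{coef} to $f=1$. Then $b_i=\chi_i$, $W_0f=1$, and $W_jf=0$ for $j\ge1$. Since $\varepsilon_0\ls S_0^u\one_E$, Lemma \ref{seq}(ii) gives $\|\varepsilon_0\|_{L^p_\tau}\ls\|\one_E\|_{L^p_\tau}$. By \eqref{active}, $\chi_i\ls S_i^u\one_{\Gamma_{\kappa2^{-i}}}$. Parts (iii) and (ii) of Lemma \ref{seq} now yield
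\begin{equation}\label{Bstep}
\|\{S_j^1\chi_{j+m}\}\|_{\sB^{s,\tau}_{p,q}}\ls2^{-m\gamma}\,\|\{\one_{\Gamma_{\kappa2^{-j}}}\}\|_{\sB^{s,\tau}_{p,q}} .
\end{equation}
Summing over $m$ we obtain the claim.

\emph{Step 2.} Proof of (i) in the $F$-case. If $q$ is small, the exponent $u$ of Step 1 need not be admissible. We use instead that the functions $H_j:=S_j^1\chi_{j+m}$ take their values in $\{0\}\cup[K^{-n}2^{-mn},1]$.

Fix $x\in\rn$ and $l\ge0$, and suppose that $t:=\sup_{j\ge l}2^{js}H_j(x)$ is positive and finite. Since $H_j\le1$, the indices with $2^{js}\le t$ contribute at most $Ct$ to the $\ell^q$-quasi-norm of $\{2^{js}H_j(x)\}_{j\ge l}$. Every other index $j\ge l$ with $H_j(x)\ne0$ satisfies $t<2^{js}\le K^n2^{mn}t$, so there are at most $C(1+m)$ of them. Hence
\[
\big\|\{2^{js}H_j(x)\}_{j\ge l}\big\|_{\ell^q}\ls(1+m)^{\frac1q}\,t\le(1+m)^{\frac1q}\,\big\|\{2^{js}H_j(x)\}_{j\ge l}\big\|_{\ell^p}.
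\]
This is trivially true also for $t\in\{0,\infty\}$. Together with \eqref{Bstep} for $q=p$ and with \eqref{qfree}, it gives
\[
\|\{S_j^1\chi_{j+m}\}\|_{\sF^{s,\tau}_{p,q}}\ls(1+m)^{\frac1q}\,2^{-m\gamma}N_\kappa(1),
\]
and we conclude as in Step 1.

\emph{Step 3.} Proof of (ii). Choose an admissible $u$ with $\gamma(u)>0$. For $R\in\mathcal R_i$ we apply Lemma \ref{local}(ii) to $f$, with $Z:=B'$ from \eqref{active}, and take the mean over $y\in KR$. Since $S_i^uh_i\le S_i^1h_i$, we find
\[
b_i\ls S_i^1h_i+v_i+S_i^u\big(f\one_{\Gamma_{\kappa2^{-i}}}\big).
\]
Lemmas \ref{local}(i) and \ref{seq}(ii) imply $\|\{b_j\}\|_\sA\ls\|f\|_A+N_\kappa(f)$. As $b_j$ is a step function of level $j$, the claim follows from Lemmas \ref{coef} and \ref{seq}(iii).
\end{proof}

\subsection{Necessary conditions}

The converse estimates come from a Hardy inequality which holds for every set, with a uniform constant.

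\begin{proposition}\label{nec}
\begin{itemize}
\item[\rm(i)] If $g\in A^{s,\tau}_{p,q}$ vanishes almost everywhere on $E$, or almost everywhere on $E^\complement$, then $N_1(g)\ls\|g\|_A$.
\item[\rm(ii)] $N_1(1)\ls\|\one_E\|_A$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $u$ be admissible, and let $h_i$, $v_i$, and $\mathcal N$ be as in Lemma \ref{local}. A point $x\in\Gamma_{2^{-j}}\setminus\mathcal N$ lies in a bisected ball $B$ with radius in $(2^{-i-1},2^{-i}]$ for some $i\ge j$. This ball is contained in $KQ_i(x)$, and $g$ vanishes on a set $Z\subset B$ of measure $|B|/2\sim2^{-in}$. Lemma \ref{local}(ii) with $y=x$ shows that
\[
|g|\,\one_{\Gamma_{2^{-j}}}\ls\sum_{i\ge j}\big(h_i+S_i^uh_i+v_i\big)\qquad\text{almost everywhere.}
\]
Now (i) follows from Lemma \ref{local}(i) and parts (i) and (ii) of Lemma \ref{seq}.

Half of every bisected ball of radius at most $2^{-j}$ lies in $E\cap\Gamma_{2^{-j}}$. Thus $\one_{\Gamma_{2^{-j}}}\ls M_j^u(\one_E\one_{\Gamma_{2^{-j}}})$ by \eqref{ball}, and $N_1(1)\ls N_1(\one_E)$ by Lemma \ref{seq}(ii). Applying (i) to $g=\one_E$ we obtain (ii).
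\end{proof}

\subsection{The characterizations}

We are ready to prove the main result.

\begin{theorem}\label{main}
Let $p\in(0,\infty)$, $q\in(0,\infty]$, $\tau\in[0,\infty)$, and $s>\sigma_p$. Then, for every measurable set $E\subset\rn$,
\[
\|\one_E\|_{B^{s,\tau}_{p,q}}\sim\|\one_E\|_{L^p_\tau}+[E]^{s,\tau}_{p,q}
\qquad\text{and}\qquad
\|\one_E\|_{F^{s,\tau}_{p,q}}\sim\|\one_E\|_{L^p_\tau}+[E]^{s,\tau}_{p,p},
\]
with constants independent of $E$. In particular, $\one_E$ belongs to either space if and only if the corresponding right-hand side is finite.
\end{theorem}

\begin{proof}
Write $[E]$ for $[E]^{s,\tau}_{p,q}$ in the $B$-case and for $[E]^{s,\tau}_{p,p}$ in the $F$-case. Splitting the integral into dyadic intervals and using the monotonicity of $\Gamma_\delta$ and \eqref{qfree}, we get
\begin{equation}\label{discrete}
N_{1/2}(1)\ls[E]\ls N_1(1).
\end{equation}
By \eqref{Lp} and Proposition \ref{nec}(ii), $\|\one_E\|_{L^p_\tau}+[E]\ls\|\one_E\|_A$. Conversely, Lemma \ref{radius} gives $N_\kappa(1)\ls N_{1/2}(1)+\|\one_E\|_{L^p_\tau}$, and Proposition \ref{suff}(i) completes the proof.
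\end{proof}

\begin{theorem}\label{product}
Let $A\in\{B,F\}$, $p\in(0,\infty)$, $q\in(0,\infty]$, $\tau\in[0,\infty)$, and $s>\sigma_A$. Then, for every measurable set $E\subset\rn$ and every $f\in A^{s,\tau}_{p,q}$,
\[
\|f\|_{A^{s,\tau}_{p,q}}+\|\one_Ef\|_{A^{s,\tau}_{p,q}}\sim\|f\|_{A^{s,\tau}_{p,q}}+\big\|\{f\,\one_{\Gamma_{2^{-j}}(E)}\}\big\|_{\sA^{s,\tau}_{p,q}},
\]
with constants independent of $E$ and $f$.
\end{theorem}

\begin{proof}
Lemma \ref{radius}(i) and \eqref{Lp} give $N_\kappa(f)\ls N_1(f)+\|f\|_A$, so the estimate ``$\ls$'' follows from Proposition \ref{suff}(ii). If $\one_Ef\in A^{s,\tau}_{p,q}$, then Proposition \ref{nec}(i) applies to both $\one_Ef$ and $f-\one_Ef$. This gives the reverse estimate.
\end{proof}

\begin{remark}\label{sharp}
Let $p<1$, $0<s\le\sigma_p$, $s<1/p$, and $\tau=0$. Then the second equivalence in Theorem \ref{main} fails for every $q$. Indeed, let $E:=B(0,r)$ with $r$ small. A bisected ball meets $\partial E$ and has radius at most $2r$. So $|\Gamma_\delta|\ls r^{n-1}\min\{\delta,r\}$, and the $p$-th power of the right-hand side is $O(r^{n-sp})$.

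On the other hand, $\varphi(0)>0$, so $\operatorname{Re}\varphi\gtrsim1$ on some ball $B(0,4c)$. If $r<|x|<c$ and $c<2^j|x|\le2c$, then $2^{js}|\varphi_j*\one_E(x)|\gtrsim r^n|x|^{-n-s}$. Hence
\[
r^{sp-n}\,\|\one_E\|^p_{F^s_{p,q}}\gtrsim r^{(n+s)p-n}\int_{r<|x|<c}|x|^{-(n+s)p}\,dx .
\]
Since $(n+s)p\le n$, this tends to infinity as $r\to0$.
\end{remark}

\subsection{Weakly thick domains}

Let $d_E(x):=\dist(x,\partial E)$. We say that $E$ has \emph{property} (T) if $|\partial E|=0$ and there are $c,\delta_0,L>0$ such that
\[
\min\{|B\cap E|,|B\setminus E|\}\ge c|B|\quad\text{for }B=B(x,Ld_E(x)),\quad\text{whenever }0<d_E(x)<\delta_0 .
\]
Weak thickness in the sense of \cite[Definition 5.6]{YSY} provides, near each Whitney cube of $E$, a subset of $E^\complement$ of comparable measure. Near each Whitney cube of $\rn\setminus\overline E$ it provides such a subset of $\overline E$. Hence a weakly thick domain with $|\partial E|=0$ has property (T). The assumption $|\partial E|=0$ is used tacitly in the proof of \cite[Theorem 5.15]{YSY}, where $(\partial E)^\delta$ is exhausted by sets at positive distance from $\partial E$.

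\begin{corollary}\label{thick}
Let $E$ be a bounded measurable set with property {\rm(T)}, and assume \eqref{range}. Then $\one_E\in F^{s,\tau}_{p,q}$ if and only if \eqref{old} holds, and $\one_E\in B^{s,\tau}_{p,q}$ if and only if
\begin{equation}\label{oldB}
\sup_{P\in\cq,\,|P|\le1}\frac1{|P|^\tau}\left\{\int_0^{\sqrt n\,\ell(P)}\big[\delta^{-sp}\,|(\partial E)^\delta\cap P|\big]^{\frac qp}\,\frac{d\delta}\delta\right\}^{\frac1q}<\infty .
\end{equation}
\end{corollary}

\begin{proof}
By Theorem \ref{main}, the $F$-case is the $B$-case with $q=p$. Put $I_a:=\|\{\one_{(\partial E)^{a2^{-j}}}\}\|_{\sB^{s,\tau}_{p,q}}$. Since $E$ is bounded, Lemma \ref{radius}(i) shows that the finiteness of $I_a$ does not depend on $a$. Only finitely many unit cubes meet $(\partial E)^{\sqrt n}$, so this finiteness is equivalent to \eqref{oldB}.

From $\Gamma_\delta\subset(\partial E)^{2\delta}$ we get $N_1(1)\le I_2$. Conversely, let $a:=\min\{\delta_0,1/L\}$ and $0<d_E(x)<a2^{-j}$. The ball $B:=B(x,Ld_E(x))$ has radius at most $2^{-j}$, and $|B\cap\Gamma_{2^{-j}}|\ge c|B|$ by (T) and Lemma \ref{half}. By \eqref{ball}, $\one_{(\partial E)^{a2^{-j}}}\ls M_j^u\one_{\Gamma_{2^{-j}}}$ almost everywhere, and so $I_a\ls N_1(1)$ by Lemma \ref{seq}(ii). Finally, $\one_E\in B^{s,\tau}_{p,q}$ if and only if $N_1(1)<\infty$, by Theorem \ref{main}, \eqref{discrete}, and Proposition \ref{nec}(ii).
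\end{proof}

\begin{remark}
Suppose in addition that $\partial E$ is a $d$-set. Then $|(\partial E)^\delta\cap B(x,r)|\sim\delta^{n-d}r^d$ for $x\in\partial E$ and $0<\delta\le r\le1$. In the range \eqref{range} we conclude that $\one_E\in F^{s,\tau}_{p,q}$ if and only if
\[
s<\frac{n-d}p\qquad\text{and}\qquad s\le n\Big(\frac1p-\tau\Big).
\]
The same holds for $B^{s,\tau}_{p,q}$, except that $s=(n-d)/p$ is allowed if $q=\infty$. For the snowflake domain this completes \cite[Theorem 5.21]{YSY}.
\end{remark}

\section{Characteristic functions with maximal regularity}\label{maximal}

In this section, we consider the limiting case $s=1/p$. If $\one_E\in BV_{\rm loc}(\rn)$, then $|D\one_E|$ denotes the perimeter measure of $E$, see \cite[Chapter 5]{EG}. Otherwise, the supremum in the next theorem is understood to be infinite. We write $\Delta_hf:=f(\cdot+h)-f$.

\begin{theorem}\label{per}
Let $p\in(\frac{n-1}n,\infty)$ and $\tau\in[0,\infty)$. Then, for every measurable set $E\subset\rn$,
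\[
\|\one_E\|^p_{B^{1/p,\tau}_{p,\infty}}\sim\|\one_E\|^p_{L^p_\tau}+\sup_{P\in\cq}\frac{|D\one_E|(P)}{|P|^{\tau p}} .
\]
\end{theorem}

\begin{proof}
The assumption on $p$ means that $1/p>\sigma_p$. By Theorem \ref{main}, it suffices to compare the last supremum with the supremum of $|P|^{-\tau p}\delta^{-1}|\Gamma_\delta\cap P|$ over $P\in\cq$ and $0<\delta<\min\{\ell(P),1\}$.

\emph{Step 1.} Let $\one_E\in BV_{\rm loc}(\rn)$. For a bisected ball $B$ of radius at most $\delta$, the Poincar\'e inequality gives $|B|/2=\int_B|\one_E-\frac12|\ls\delta\,|D\one_E|(B)$. Applying Vitali's covering lemma to those of these balls which meet $P$, we find
\begin{equation}\label{p1}
|\Gamma_\delta\cap P|\ls\delta\,|D\one_E|(5P),\qquad\delta\le\ell(P).
\end{equation}
This is one of the two required estimates.

\emph{Step 2.} Let $0<|h|\le\ell(P)$. For almost every $x$ with $\Delta_h\one_E(x)\ne0$, one of the points $x$ and $x+h$ is a density point of $E$ and the other is a density point of $E^\complement$. By Lemma \ref{half} for the ball $B(x+h/2,|h|)$, one of them lies in $\Gamma_{|h|}$. Thus
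\begin{equation}\label{p2}
\|\Delta_h\one_E\|_{L^1(P)}\le2\,|\Gamma_{|h|}\cap3P| .
\end{equation}
Moreover, difference quotients converge to derivatives in the sense of distributions. Hence, with the unit coordinate vectors $e_i$,
\begin{equation}\label{p3}
|D\one_E|(P)\le\sum_{i=1}^n\liminf_{t\to0^+}\frac1t\,\|\Delta_{te_i}\one_E\|_{L^1(3P)},
\end{equation}
and $\one_E\in BV_{\rm loc}(\rn)$ if the right-hand side is finite for all $P$. The other estimate follows from \eqref{p2} and \eqref{p3}.
\end{proof}

Let $n\ge2$ and $\tau_p:=\frac{n-1}{np}$. Following \cite[Definition 4.8]{YSY}, a bounded set $E$ of positive measure has \emph{maximal regularity} if, for $p,q\in[1,\infty]$, the function $\one_E$ belongs to $B^{1/p,\tau}_{p,\infty}$ when $0<\tau\le\tau_p$, and to $B^{n(1/p-\tau),\tau}_{p,q}$ when $\tau>\tau_p$.

\begin{corollary}\label{maxreg}
Let $n\ge2$ and let $E\subset\rn$ be bounded and measurable with $|E|>0$. The following statements are equivalent:
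\begin{itemize}
\item[\rm(i)] $E$ has maximal regularity;
\item[\rm(ii)] $\one_E\in B^{1/p,\tau_p}_{p,\infty}$ for one, or for all, $p\in(\frac{n-1}n,\infty)$;
\item[\rm(iii)] $\one_E\in BV(\rn)$ and $|D\one_E|(B(x,r))\le Cr^{n-1}$ for all $x\in\rn$ and $r>0$;
\item[\rm(iv)] $\|\Delta_h\one_E\|_{L^1(P)}\le C|h|\,[\ell(P)]^{n-1}$ for all $|h|<1$ and all $P\in\cq$ with $|P|\le1$.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{per} shows that (ii) and (iii) are equivalent. By \eqref{p3} and the boundedness of $E$, (iv) implies (iii). Conversely, (iii) gives (iv) for $|h|\le\ell(P)$ by \eqref{p1} and \eqref{p2}, while (iv) is trivial for $|h|>\ell(P)$.

Clearly, (i) implies (ii). Assume (iii). Then $|D\one_E|(P)\ls\min\{[\ell(P)]^{n-1},1\}$, so Theorem \ref{per} gives $\one_E\in B^{1/p,\tau}_{p,\infty}$ for $p\in[1,\infty)$ and $\tau\le\tau_p$. In particular,
\[
\|\varphi_j*\one_E\|_{L^p(P)}\ls2^{-j/p}|P|^{\tau_p},\qquad j\ge j_P^+,
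\]
and this is obviously true for $p=\infty$ as well. For $\tau>\tau_p$ and $s=n(\frac1p-\tau)$ it follows that
\[
|P|^{-\tau}2^{js}\|\varphi_j*\one_E\|_{L^p(P)}\ls[2^j\ell(P)]^{-n(\tau-\tau_p)}.
\]
Summation over $j\ge j_P^+$ proves (i).
\end{proof}

Statement (iv) is the sufficient condition of \cite[Theorem 4.21]{YSY}; its necessity can also be obtained from the characterization by differences. The second sufficient condition, in \cite[Corollary 4.18]{YSY}, concerns the cubes $Q\in\cq_j$ for which the support of an associated wavelet meets $\partial E$. It requires that each $P\in\cq$ with $2^{-j}\le\ell(P)\le1$ contains at most $C[2^j\ell(P)]^{n-1}$ of them. Since the supports of the wavelets of one level cover $\rn$, it implies $|(\partial E)^\delta|\ls\delta$ for bounded $E$ and $\delta<1$. The next example shows that this condition is not necessary. It also shows that, without property (T), the criterion \eqref{old} can fail for all $s>0$ at once.

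\begin{proposition}\label{example}
Let $n\ge2$. There exists a bounded domain $E\subset\rn$ of maximal regularity such that $\limsup_{\delta\to0}\delta^{-\sigma}|(\partial E)^\delta|=\infty$ for every $\sigma>0$.
\end{proposition}

\begin{proof}
For $k\ge1$, divide the cube $P_k:=2^{-k}([0,1)^n+e_1)$ into dyadic cells of edge length $\eta_k:=2^{-k^2}$. All cells are pairwise disjoint. In each cell of $P_k$ take the concentric closed ball of radius $\eta_k^2/4$. Let $E$ be obtained from $B(0,n+1)$ by removing these balls and the origin. Then $P_k\subset(\partial E)^{\sqrt n\,\eta_k}$, and $\eta_k^{-\sigma}|P_k|\to\infty$ for every $\sigma>0$.

We verify Corollary \ref{maxreg}(iii). The measure $|D\one_E|$ is at most the sum of the surface measures of the outer sphere and of the small spheres. A single sphere contributes $O(r^{n-1})$ to $B(x,r)$. Consider the cells which meet $B(x,r)$. Each of those with edge length greater than $r$ contains a cube of edge length $r$ inside $B^*:=B(x,(1+\sqrt n)r)$, so their number is bounded. The other cells lie in $B^*\cap[0,1]^n$. Since $\eta_k^{2(n-1)}\le\eta_k^n$, the area of each small sphere is at most a constant times the volume of its cell. Hence these cells contribute $O(\min\{r^n,1\})=O(r^{n-1})$ in total.
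\end{proof}

\section{Characteristic functions as pointwise multipliers}\label{multipliers}

We write $\one_E\in M(X)$ if $f\mapsto\one_Ef$ is bounded on $X$. For $s>\sigma_A$, Theorem \ref{product} shows that $\one_E\in M(A^{s,\tau}_{p,q})$ if and only if $N_1(f)\le C\|f\|_A$ for all $f\in A^{s,\tau}_{p,q}$. In this section, we make this condition explicit for the spaces $F^s_{p,q}$. For general multipliers we refer to Maz'ya and Shaposhnikova \cite{MS} and Sickel \cite{Si99}, and for sufficient conditions in terms of $\dist(\cdot,\partial E)$ to \cite{FJ,IV}. Here the role of this distance is taken by
\[
\rho_E(x):=\inf\{\delta\in(0,1]:\ x\in\Gamma_\delta(E)\},\qquad\inf\emptyset:=\infty .
\]
The function $\rho_E$ is positive at the density points of $E$ and of $E^\complement$, hence almost everywhere. By $\operatorname{Cap}_{s,p}$ we denote the Bessel capacity, see \cite[Chapter 2]{AH}.

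\begin{theorem}\label{mult}
Let $p\in(0,\infty)$, $q\in(0,\infty]$, and $s>\sigma_{p,q}$. Let $E\subset\rn$ be measurable.
\begin{itemize}
\item[\rm(i)] If $p\le1$, then $\one_E\in M(F^s_{p,q})$ if and only if
\[
\int_Q\rho_E^{-sp}\,dx\le C\,[\ell(Q)]^{n-sp}\quad\text{for all }Q\in\cq\text{ with }|Q|\le1 .
\]
\item[\rm(ii)] If $p>1$, then $\one_E\in M(F^s_{p,q})$ if and only if
\[
\int_X\rho_E^{-sp}\,dx\le C\operatorname{Cap}_{s,p}(X)\quad\text{for all compact sets }X\subset\rn .
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $d\mu:=\rho_E^{-sp}\,dx$. We have $\sup_{j\ge0}2^{js}\one_{\Gamma_{2^{-j}}}\sim\rho_E^{-s}$. By Theorem \ref{product} and \eqref{qfree}, $\one_E\in M(F^s_{p,q})$ is therefore equivalent to
\begin{equation}\label{hardy}
\int|f|^p\,d\mu\le C\,\|f\|^p_{F^s_{p,q}},\qquad f\in F^s_{p,q}.
\end{equation}
All cubes below are dyadic with edge length at most $1$. Fix a nonnegative $\eta\in C_{\rm c}^\infty(\rn)$ which equals $1$ on $K[0,1)^n$, and put $\eta_R:=\eta(2^j\cdot-k)$ for $R=2^{-j}([0,1)^n+k)$. Since $s>\sigma_{p,q}$, atoms need no moment conditions, and the atomic decomposition theorem \cite[Theorem 1.19]{T06} gives
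\begin{equation}\label{atoms}
\Big\|\sum_Rc_R\,[\ell(R)]^s\eta_R\Big\|_{F^s_{p,q}}\ls\Big\|\,\|\{c_R\one_R\}_R\|_{\ell^q}\Big\|_{L^p}.
\end{equation}

\emph{Step 1.} We construct a majorant of $f\in F^s_{p,\infty}$; this way of removing the dependence on $q$ goes back to Netrusov \cite{Ne}. Let $G:=\sup_j2^{js}W_jf$, so that $\|G\|_{L^p}\sim\|f\|_{F^s_{p,\infty}}$. Let $\lambda_Q$ be the value of $2^{js}W_jf$ on $Q\in\cq_j$. For $k\in\mathbb Z$, let $\mathcal S_k$ be the family of the maximal cubes $Q$ with $\lambda_Q>2^k$. These cubes form a partition of $\{G>2^k\}$.

Every cube $Q$ with $2^k<\lambda_Q\le2^{k+1}$ lies in some $R\in\mathcal S_k$, and $\sum_{Q\subset R}[\ell(Q)]^s\one_{KQ}\ls[\ell(R)]^s\one_{KR}$. Hence, almost everywhere,
\begin{equation}\label{major}
|f|\ls\sum_Q\lambda_Q[\ell(Q)]^s\one_{KQ}\ls\sum_{k\in\mathbb Z}2^k\sum_{R\in\mathcal S_k}[\ell(R)]^s\one_{KR}\le\sum_Rc_R[\ell(R)]^s\eta_R=:g,
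\end{equation}
where $c_R:=\sum_{\{k:\,R\in\mathcal S_k\}}2^k$. Each $c_R$ is at most twice its largest term. Thus
\[
\|\{c_R\one_R\}_R\|_{\ell^q}\ls\|\{2^k\one_{\{G>2^k\}}\}_k\|_{\ell^q}\ls G,
\]
and \eqref{atoms} gives $\|g\|_{F^s_{p,q}}\ls\|f\|_{F^s_{p,\infty}}$. Together with $F^s_{p,q}\hookrightarrow F^s_{p,\infty}$, this shows that, for each $q$ with $s>\sigma_{p,q}$, the inequality \eqref{hardy} is equivalent to the same inequality with $q=\infty$.

\emph{Step 2.} Let $p\le1$. The necessity follows by inserting $f=\eta_Q$ into \eqref{hardy} and using \eqref{atoms}. If the condition in (i) holds, then \eqref{major} yields
\[
\int|f|^p\,d\mu\ls\sum_k2^{kp}\sum_{R\in\mathcal S_k}[\ell(R)]^{sp}\mu(KR)\ls\sum_k2^{kp}\,|\{G>2^k\}|\ls\|f\|^p_{F^s_{p,\infty}} .
\]

\emph{Step 3.} Let $p>1$. By Step 1 we may take $q=2$, so that $F^s_{p,2}$ is the space of the Bessel potentials of order $s$ of functions in $L^p$. Both \eqref{hardy} and the condition in (ii) force $\mu$ to be locally finite. For a locally finite measure $\mu$, the trace theorem \cite[Theorem 7.2.1]{AH} states that this space embeds into $L^p(\mu)$ if and only if $\mu(X)\le C\operatorname{Cap}_{s,p}(X)$ for all compact $X$. This proves (ii).
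\end{proof}

\end{document}
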